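\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{On the role of the second inviscid invariant\\ in the blow-up of shell models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GOY and Sabra shell models are studied in the regime where the second inviscid invariant is positive, $H=\sum k_n^\alpha|u_n|^2$. Solutions are known to be global for $\alpha\ge2$, and blow-up has been conjectured for $\alpha<2$. It is shown that, for every sufficiently large shell ratio $\lambda$, data on finitely many shells blow up as soon as $\lambda^{2-\alpha}\ge4$. The exponent $\alpha=2$ is therefore sharp, and the conjecture holds at large $\lambda$ up to a factor of four in the coupling. For Lipschitz data the threshold is exactly $\alpha=2$ at every $\lambda$. The smooth singularity is carried by a self-similar pulse, obtained without computation by continuing an exact solution. As a consequence, all four helical shell models of Biferale and Kerr blow up at large $\lambda$, including the one in which helicity has a single sign.
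\end{abstract}

\section{Introduction}

A long-standing question about fully developed turbulence is which conservation laws can stop a cascade and which only hinder it. Shell models isolate this question. Besides energy, the GOY model \cite{G,YO} and its Sabra variant \cite{Sabra} conserve a second quadratic quantity, whose sign and dimension $k^\alpha|u|^2$ can be tuned. Biferale and Kerr \cite{BK} argued that this invariant governs the dynamics. In their picture a positive invariant blocks the transfer, while an indefinite one lets pulses through by cancellation between helicities of opposite sign. They gave a heuristic criterion, $\alpha=2/3$, for the onset of chaos. They also introduced four helical shell models, one for each class of Navier--Stokes triads \cite{W}, which were then studied in \cite{BBKT}.

The strongest form of unblocked transfer is blow-up, when a pulse reaches infinite wavenumber in finite time. Constantin, Levant and Titi \cite{CLT} proved that a positive second invariant prevents this if $\alpha\ge2$. They conjectured that blow-up occurs whenever it is positive with $\alpha<2$ (their Section 6, condition (44)). Singular pulses have been seen numerically in the GOY and Sabra models \cite{DG,M,CST} and in the four helical models \cite{DMB}, and blow-up is a theorem for dyadic models \cite{KP,JL}. For GOY and Sabra, Kim \cite{Kim} recently gave a computer-assisted proof of stable blow-up at the standard parameters, where the second invariant is indefinite. No proof seems to be available when it is positive.

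In this note that case is treated. The second invariant does decide whether a pulse can escape, but through its dimension rather than its sign, and the critical exponent is $\alpha=2$. For smooth data the conjecture of \cite{CLT} is proved at large shell ratio outside a window of width a factor four. It is not proved in full, and the onset of chaos is not addressed.

In section 2 the models are reviewed, the results are stated, and the case of Lipschitz data is settled. In section 3 the scaling exponent of a self-similar pulse is bounded and an exact pulse is given. In section 4 it is shown that a pulse with one hump keeps its shape as the parameters vary, which yields existence. In section 5 the pulse is turned into a solution with finitely supported data. In section 6 the helical models and the remaining questions are discussed.

\section{The GOY model}

Let $k_n=\lambda^n$ with $\lambda>1$, let $\epsilon\ne1$, and put $u_0=u_{-1}=0$. The inviscid, unforced GOY model is
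\be
\dot u_n=ik_n\Big(u_{n+1}u_{n+2}-\frac{\epsilon}{\lambda}u_{n-1}u_{n+1}
-\frac{1-\epsilon}{\lambda^2}u_{n-2}u_{n-1}\Big)^*,\qquad n\ge1,
\label{goy}
\ee
and the Sabra model is
\be
\dot u_n=i\big(k_{n+1}u_{n+2}u_{n+1}^*-\epsilon k_nu_{n+1}u_{n-1}^*
+(1-\epsilon)k_{n-1}u_{n-1}u_{n-2}\big).
\label{sabra}
\ee
Both conserve
$$
E=\sum|u_n|^2,\qquad H=\sum(\epsilon-1)^{-n}|u_n|^2 .
$$
Define $\alpha$ by $\lambda^{\alpha}=1/|\epsilon-1|$. For $\epsilon>1$ the second invariant is positive and equals $\sum k_n^\alpha|u_n|^2$. In the notation of \cite{CLT}, $c/a=\epsilon-1$.

Data will be called {\it Lipschitz} if $\sup k_n|u_n|<\infty$. In the variables $k_nu_n$ the right-hand sides are bounded quadratic maps on $\ell^\infty$. There is thus a unique maximal solution, and {\it blow-up} means that $\sup k_n|u_n|$ diverges in finite time. Until then every Sobolev norm that is finite initially stays finite \cite{CLT}.

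Put $k_nu_n=iw_n/[(1-\epsilon)\lambda]$ in (\ref{goy}), or $k_nu_n=iw_n/[(\epsilon-1)\lambda^2]$ in (\ref{sabra}), with $w_n$ real. Both models reduce to
\be
\dot w_n=B_n(w)=w_{n-2}w_{n-1}-(r+p)\,w_{n-1}w_{n+1}+rp\,w_{n+1}w_{n+2},
\label{real}
\ee
where, in either order,
\be
\{r,p\}=\Big\{\lambda^{-2},\ \frac{\lambda^{-2}}{\epsilon-1}\Big\}.
\label{rp}
\ee
The two invariants become $\sum r^nw_n^2$ and $\sum p^nw_n^2$. For $\epsilon>1$ the second number in (\ref{rp}) is $\lambda^{\alpha-2}$.

The threshold can be seen by an elementary argument.

\head{Theorem 1}{\it If $r,p<1$, every solution of (\ref{real}) with $w_n(0)\to c>0$ as $n\to\infty$ blows up. Consequently, for every $\lambda>1$ and $\epsilon>1$, all Lipschitz data with finite $H$ give global solutions of (\ref{goy}) and (\ref{sabra}) if and only if $\alpha\ge2$.}

\medskip
To prove this, let $\kappa=(1-r)(1-p)>0$ and suppose that $w$ is bounded on $[0,1/(c\kappa)]$. By the Arzel\`a--Ascoli theorem, a subsequence of the translates $(w_{n+m})_n$, $m\to\infty$, converges componentwise. The limit is a bounded solution on all of $\mathbb Z$ with constant datum $c$. By uniqueness it equals $c/(1-c\kappa t)$, which is unbounded. This contradiction proves blow-up. For $\alpha<2$ the datum $w_n=1$ has finite $H$. For $\alpha\ge2$ one has $\sup k_n|u_n|\le H^{1/2}$, which is the regularity result of \cite{CLT}.

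These data already have vorticity of order one at every scale. The conjecture concerns smooth data, for which the small scales must be created by the dynamics. The main result is the following.

\head{Theorem 2}{\it There is $\delta>0$ such that, whenever
$$
|p|\le\delta,\qquad -\delta\le r\le\tfrac14,
$$
equation (\ref{real}) has a solution with finitely many nonzero $w_n(0)$ that blows up at a finite time $t_*$. The quantity $(t_*-t)\sup_n|w_n(t)|$ stays between two positive constants. Moreover $w_n(t_*)/\rho^n$ has a positive limit as $n\to\infty$, for some $\rho>1$ with $|r|\rho^3<1$ and $|p|\rho^3<1$.}

\medskip
Take $p=\lambda^{-2}$ in (\ref{rp}). For $\lambda\ge\delta^{-1/2}$, the fate of smooth data in both models is then:
\be
\begin{array}{ll}
0<\epsilon-1\le\lambda^{-2}: & \hbox{all solutions are global \cite{CLT};}\\[2pt]
\epsilon-1\ge4\lambda^{-2}: & \hbox{some finitely supported data blow up.}
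\end{array}
\label{dich}
\ee
In particular, {\it every} $\alpha<2$ gives blow-up once $\lambda$ is large enough. Taking instead $r=\lambda^{-2}$ gives blow-up for all $\lambda\ge2$ and $|\epsilon-1|\ge1/(4\delta)$.

\section{Pulse scaling}

Following Dombre and Gilson \cite{DG}, self-similar solutions are sought as travelling waves in logarithmic time. With $\sigma>0$ and $\rho=e^\sigma$, put
\be
t=t_*-e^{-\sigma x},\qquad w_n=\sigma^{-1}e^{\sigma x}\,\Psi(x-n).
\label{ansatz}
\ee
A subscript on a function will denote a shift, $\Psi_j(x)=\Psi(x+j)$. Equation (\ref{real}) on $\mathbb Z$ becomes
\be
\Psi'+\sigma\Psi=N=\Psi_1\Psi_2-(r+p)\Psi_1\Psi_{-1}+rp\,\Psi_{-1}\Psi_{-2}.
\label{prof}
\ee
A {\it pulse} is a nonzero solution of (\ref{prof}) that decays exponentially at both ends and for which $\Phi=e^{\sigma x}\Psi$ is nondecreasing.

A pulse satisfies $\Psi(x)=\int_0^\infty e^{-\sigma z}N(x-z)\,dz$, and $N$ decays twice as fast as $\Psi$. Iterating this observation finitely many times gives
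\be
\Psi(x)\le Ce^{-\sigma x}\quad(x\ge0),\qquad
\Psi(x)\le C_me^{mx}\quad(x\le0,\ \hbox{any }m>0).
\label{decay}
\ee
The constants are uniform over any family of pulses with a common exponential bound and with $\sigma,\sigma^{-1},r,p$ bounded. In particular $\ell=\Phi(+\infty)$ is finite and positive.

Until the last step of section 4, it is assumed that
$$
p=0,\qquad b=r\rho^3\in[0,b_1],\qquad b_1=0.99 ,
$$
and $b$ is used as the parameter. The equation then reads
\be
\Phi'=\rho^{-3}e^{-\sigma x}\,\Phi_1(\Phi_2-b\Phi_{-1}).
\label{Phi}
\ee
If $\Phi(x_0)=0$, then $\Phi$ vanishes to the left of $x_0$, and (\ref{Phi}) forces $\Phi(x_0+1)=0$. Repeating this would give $\Phi\equiv0$, so pulses are positive. Their growth rate is
\be
h=\frac{\Phi'}{\Phi}=\sigma+\frac{\Psi'}{\Psi}=\frac{\Psi_1}{\Psi}(\Psi_2-r\Psi_{-1}),
\qquad
(1-b)\frac{\Psi_1\Psi_2}{\Psi}\le h\le\frac{\Psi_1\Psi_2}{\Psi}.
\label{h}
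\ee
By (\ref{decay}) and (\ref{Phi}), $h$ is $O(e^{-\sigma x})$ as $x\to+\infty$ and is unbounded as $x\to-\infty$.

\head{Lemma 1}{\it Every pulse has $\rho<2$. If $b=b_1$, then $\rho<1.58$, so that $r>1/4$.}

\medskip
Write $\langle F\rangle=\rho^{-3}\int_\R e^{-\sigma x}F\,dx$, so that $\langle F_1\rangle=\rho\langle F\rangle$. Let $A=\langle\Phi\Phi_1\rangle$ and $\tilde A=\langle\Phi\Phi_2\rangle$. Integrating (\ref{Phi}) against $1$ and against $\Phi$ gives
$$
\ell=\rho A-b\tilde A/\rho,\qquad
\tfrac12\ell^2=(1-b/\rho)\langle\Phi\Phi_1\Phi_2\rangle<(1-b/\rho)\,\ell A .
$$
Hence $\rho^2A-b\tilde A<2(\rho-b)A$. The Cauchy--Schwarz inequality gives $A\le\sqrt\rho\,\langle\Phi^2\rangle$. Since $\Phi$ is monotone,
$$
\tilde A-A\le\langle\Phi_1(\Phi_2-\Phi_1)\rangle=\rho A-\rho\langle\Phi^2\rangle\le(\rho-\sqrt\rho)A .
$$
Combining these inequalities,
\be
\rho(2-\rho)>b\,(1-\rho+\sqrt\rho).
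\label{exp}
\ee
For $\rho\ge2$ this fails at $b=0$, and it fails at $b=1$ because $\rho^2-3\rho+1+\sqrt\rho>0$. It therefore fails for all $b\in[0,1]$. For $b=b_1$, the left side minus the right side is decreasing in $\rho\ge1.5$ and negative at $\rho=1.58$. Finally, $1.58^3<3.96=4b_1$. This proves the lemma.

At $b=0$ the pulse is explicit. Let $\xi=e^{-\sigma x}$ and $\theta(\sigma)=\rho^{-1}+\rho^{-2}$. The function
\be
\Psi^\sigma=\sigma\rho^3\,\xi e^{-\xi}
\quad\hbox{satisfies}\quad
(\Psi^\sigma)'+\sigma\Psi^\sigma-\Psi^\sigma_1\Psi^\sigma_2=\sigma^2\rho^3\xi^2\big(e^{-\xi}-e^{-\theta\xi}\big).
\label{exact}
\ee
It is thus a pulse when $\theta=1$, that is, when $\rho$ is the golden mean.

\head{Lemma 2}{\it For $b=0$ this is the only pulse with $\Psi'(0)=0$. It is nondegenerate: if $\psi$ decays exponentially, $\tau\in\R$, and
\be
\psi'+\sigma\psi+\tau\Psi=\Psi_1\psi_2+\psi_1\Psi_2,\qquad\psi'(0)=0,
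\label{lin}
\ee
then $\psi=0$ and $\tau=0$.}

\medskip
For uniqueness, write a pulse as $\Psi=\sigma\rho^3\xi f(\xi)$. Then $0<f(0)<\infty$ and $-f'(\xi)=f(\xi/\rho)f(\xi/\rho^2)$. The function $Q=-f'/f=h/(\sigma\xi)$ is positive and obeys
$$
Q'(\xi)=Q(\xi)\big[Q(\xi)-\rho^{-1}Q(\xi/\rho)-\rho^{-2}Q(\xi/\rho^2)\big].
$$
If $\theta<1$, then $Q$ increases initially, and $Q'\ge(1-\theta)Q^2$ as long as it does. So $Q$ diverges at a finite $\xi$, which is impossible. If $\theta>1$, the same reasoning gives $Q'\le-(\theta-1)Q^2$. Then $h=\sigma\xi Q$ is bounded, which is also impossible. Hence $\theta=1$. Gronwall's inequality gives $f=f(0)e^{-f(0)\xi}$, and $\Psi'(0)=0$ gives $f(0)=1$.

For nondegeneracy, write $\psi=\tau\,\partial_\sigma\Psi^\sigma+\Psi\,\eta(\xi)$. Differentiating (\ref{exact}) in $\sigma$ turns (\ref{lin}) into
$$
\eta'(\xi)=\eta(\xi)-\eta(\xi/\rho)-\eta(\xi/\rho^2)+\tau\theta'\xi,\qquad\theta'=d\theta/d\sigma\ne0 .
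$$
The decay of $\psi$ makes the right side integrable at $\xi=0$, so $\eta(0)$ exists. The unique solution with this initial value is
$$
\eta=\eta(0)(1-\xi)+\tau\theta'\sum_{k\ge2}\pi_k\frac{\xi^k}{k!},\qquad
\pi_2=1,\quad\pi_{k+1}=(1-\rho^{-k}-\rho^{-2k})\pi_k .
$$
The $\pi_k$ decrease to a positive limit. Thus $\Psi\eta$ is unbounded as $\xi\to\infty$ unless $\tau=0$. When $\tau=0$, $\psi$ is a multiple of $\Psi'$, and it vanishes because $\Psi''(0)\ne0$.

\section{The shape of the pulse}

Equation (\ref{prof}) has both advanced and retarded terms, and it also has the constant solution $\Psi_*=\sigma/(1-r)$. As $b$ grows, a pulse could be lost by splitting in two, or by spreading into a long plateau at height $\Psi_*$. Both are excluded by controlling its shape.

A pulse will be said to have {\it one hump} if
\be
h\ge\sigma\ \hbox{ on }(-\infty,0],\qquad h(0)=\sigma,\qquad h'\le0\ \hbox{ on }[0,\infty).
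\label{hump}
\ee
Let ${\cal S}$ be the set of triples $(\Psi,\sigma,b)$ with $b\in[0,b_1]$ and $\Psi$ a pulse with one hump. The exact pulse has $h=\sigma\xi$, so it belongs to ${\cal S}$.

\head{Lemma 3}{\it On ${\cal S}$ the inequalities are strict: $h>\sigma$ for $x<0$, and $h'<0$ for $x\ge0$.}

\medskip
Differentiating (\ref{h}) gives
\be
h'=h\,(h_1-h+h_2-\sigma)+\frac{r\Psi_1\Psi_{-1}}{\Psi}\,(h_2-h_{-1}).
\label{hprime}
\ee
For $x\ge0$, (\ref{hump}) gives $h_1\le h$ and $h_2\le h_{-1}$, so $h'\le h(h_2-\sigma)$. Let $x_0\ge0$ be the last point where $h=\sigma$. If $x_0>0$, then $h$ is constant on $[0,x_0]$, while the last inequality gives $h'<0$ just to the left of $x_0$. Hence $x_0=0$, and $h'<0$ on $[0,\infty)$.

For $-2\le x<0$, compare the two factors of $h$ in (\ref{h}) with their values at the origin. One has $\Psi(x+2)>\Psi(2)$ and $\Psi(x-1)\le\Psi(-1)$. Also, by (\ref{hump}),
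$$
\log\frac{\Psi(x+1)}{\Psi(x)}=\int_x^{x+1}(h-\sigma)\ \ge\ \int_0^1(h-\sigma)=\log\frac{\Psi(1)}{\Psi(0)} .
$$
Therefore $h(x)>h(0)=\sigma$.

For $x\le-2$ the conservation law is used. With $\Delta=\Psi\Psi_1\Psi_2$, equation (\ref{prof}) gives $(\Psi^2)'+2\sigma\Psi^2=2(\Delta-r\Delta_{-1})$. Hence
\be
\Psi(x)^2=2\int_0^\infty e^{-2\sigma z}\big(1-r\rho^2\,{\bf 1}_{z>1}\big)\,\Delta(x-z)\,dz .
\label{energy}
\ee
The kernel is positive, because $r\rho^2=b/\rho<1$. On $(-\infty,x]$ the function $\Delta$ is nondecreasing and not constant. Differentiating (\ref{energy}) gives $\Psi'(x)>0$, which completes the proof.

Let $\beta=10^{-4}$, and let $X$ be the Banach space of continuous functions with norm $\|\Psi\|=\sup e^{\beta|x|}|\Psi(x)|$.

\head{Lemma 4}{\it On ${\cal S}$ one has $\sigma\ge4\beta$ and $\Psi(0)\ge1/e$. The set ${\cal S}$ is compact in $X\times\R\times[0,b_1]$.}

\medskip
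Let $M=\Psi(0)=\max\Psi$. Since $\Phi$ increases, (\ref{h}) at $x=0$ gives $\sigma\ge(1-b)\rho^{-3}M$, which bounds $M$ above. By Lemma 1, $\sigma<1$, so there is a last point where $h=1$. At that point $\Psi_1/\Psi\le e$, and (\ref{h}) gives $1\le eM$. It follows that $\sigma\ge0.01/(8e)>4\beta$.

Now take a sequence in ${\cal S}$ along which $\sigma$ and $b$ converge. Choose $x_k<0$ with $\Psi^k(x_k)=2\beta$. A subsequence of the translates $\Psi^k(\cdot+x_k)$ converges locally in $C^1$ to a bounded solution $\bar\Psi\ge0$ of (\ref{prof}), with $\bar\Psi(0)=2\beta<\Psi_*$.

Suppose that $\bar\Psi$ were nondecreasing on $\R$. Its limits are constant solutions, so it would rise from $0$ to $\Psi_*$. Then $(1-r)\bar\Psi_2\le\sigma$, and
$$
\bar\Psi'=(1-r)\bar\Psi_1\bar\Psi_2-\sigma\bar\Psi+r\bar\Psi_1(\bar\Psi_2-\bar\Psi_{-1})
\le\sigma(\bar\Psi_1-\bar\Psi)+r\Psi_*(\bar\Psi_2-\bar\Psi_{-1}).
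$$
Integrating over $\R$ and using $r<\rho^{-3}$,
$$
1\le\sigma+3r\Psi_*=\sigma\,\frac{1+2r}{1-r}<\frac z3\,\frac{e^z+2}{e^z-1},\qquad z=3\sigma\le3\log2 .
$$
Consider $g(z)=3(e^z-1)-z(e^z+2)$. It has $g(0)=g'(0)=0$ and $g''=(1-z)e^z$, so it first increases and then decreases. Since $g(3\log2)=21-30\log2>0$, it is positive on $(0,3\log2]$. The last display is therefore a contradiction.

Thus $\bar\Psi'(\bar x)<0$ at some point $\bar x$. For large $k$ this implies $\bar x+x_k>0$, so the $x_k$ are bounded. It also implies $h^k(\bar x+x_k)\le\sigma_k-c$ for a fixed $c>0$. Since $h^k$ is nonincreasing on $[0,\infty)$, the $\Psi^k$ decay exponentially to the right, uniformly in $k$. To the left, for $x+2\le x_k$, monotonicity gives
$$
\Psi^k(x)\le\sigma_k^{-1}\Psi^k(x+2)^2\le\tfrac12\Psi^k(x+2),
$$
which is again uniform exponential decay. Hence (\ref{decay}) holds uniformly, and a subsequence converges in $X$. The limit is a pulse satisfying (\ref{hump}). This proves the lemma.

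\head{Lemma 5}{\it Let pulses $(\Psi^k,\sigma_k,b_k)$ with $(\Psi^k)'(0)=0$ converge in $X\times\R\times[0,b_1]$ to a point of ${\cal S}$. Then they belong to ${\cal S}$ for large $k$.}

\medskip
By the equation, the convergence is locally $C^2$. Lemma 3 then gives (\ref{hump}) on any fixed compact interval for large $k$. It remains to treat the two tails uniformly; the index $k$ is dropped.

As $x\to+\infty$, $h\to0$ uniformly, by (\ref{decay}) and (\ref{Phi}). Equations (\ref{h}) and (\ref{hprime}) give
$$
h'/h\le h_1+h_2/(1-b)-\sigma ,
$$
and this is negative for all $x$ beyond a fixed point.

As $x\to-\infty$, integrating (\ref{Phi}) gives $\Phi(x)\le\Phi(x+1)\int_{-\infty}^x\Psi_2$. So, for any small $\gamma>0$, one has $\Phi\le\gamma\Phi_1$ on a fixed left half-line. There the increasing function $F=\Phi_1\Phi_2$ satisfies $F_{-1}\le\gamma F$. Splitting the integral of (\ref{Phi}) into unit intervals gives
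$$
\Phi\le\rho^{-3}e^{-\sigma x}F\,\frac{\rho-1}{\sigma(1-\rho\gamma)},
\qquad\hbox{while}\qquad
\Phi'\ge\rho^{-3}e^{-\sigma x}F\,(1-\gamma).
$$
Thus $h\ge\sigma(1-\gamma)(1-\rho\gamma)/(\rho-1)$. By Lemma 1, $\rho$ stays bounded away from $2$ along the sequence, so this exceeds $\sigma$ for small $\gamma$. This proves the lemma.

Existence now follows from the Leray--Schauder degree \cite{LS,D}. For general $r$ and $p$, let $N^+=\max(N,0)$. On $X\times[2\beta,\infty)$ define
$$
{\cal F}(\Psi,\sigma)=\Big(\int_0^\infty e^{-\sigma z}N^+(\cdot-z)\,dz,\ \ \sigma+N^+(0)-\sigma\Psi(0)\Big).
$$
This map is continuous and compact, jointly with the parameters. Indeed, on bounded sets its first component has a bounded derivative and is $O(e^{-3\beta|x|/2})$.

At a fixed point with $\Psi\ne0$, one has $\Psi'(0)=0$, and $\Phi$ is nonnegative and nondecreasing. Hence $\Psi_{j-3}\le\rho^3\Psi_j$, and $N\ge0$ provided that
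\be
(|r|+|p|)\rho^3+|rp|\rho^6<1 .
\label{small}
\ee
Under (\ref{small}), nontrivial fixed points are therefore pulses.

First let $p=0$ and $r=be^{-3\sigma}$. By Lemmas 4 and 5, ${\cal S}$ has a bounded, relatively open neighbourhood $U$ in $X\times\R\times[0,b_1]$ whose closure contains no other fixed point. It can be chosen so that $\Psi(0)>0$ and $\sigma>2\beta$ on $\overline U$, and so that $\rho<1.58$ on the slice $b=b_1$.

On the slice $b=0$ there is exactly one fixed point, by Lemma 2. The map ${\cal F}$ is Fr\'echet differentiable there, and the positive part does not affect its derivative. To see this, perturb the exact pulse by $\psi$. A factor of $\Psi_1\Psi_2$ can be negative only where the exact pulse is smaller than $\|\psi\|$. There that factor is bounded by the corresponding shift of $|\psi|$, and the other factor is uniformly $o(1)$. So $\|N^+-N\|=o(\|\psi\|)$. The kernel of $I-D{\cal F}$ is described by (\ref{lin}) and is trivial. The degree of $I-{\cal F}$ on this slice is therefore $\pm1$.

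Now let $|p|\le\delta$, keeping $r=be^{-3\sigma}$. If $\delta$ is small, (\ref{small}) holds on $\overline U$. By compactness, there is still no fixed point on the relative boundary of $U$, and the degree is unchanged. The Leray--Schauder continuation theorem then gives a connected set of pulses joining $b=0$ to $b=b_1$. Along it, $r$ passes continuously from $0$ to a value above $1/4$. For $|r|,|p|\le\delta$, the stability of the degree on the slice $b=0$ also gives a pulse, after reducing $\delta$ if necessary. This establishes the following.

\head{Proposition}{\it For $|p|\le\delta$ and $-\delta\le r\le1/4$ there is a pulse, and it satisfies (\ref{small}).}

\section{The transition to blow-up}

The solution (\ref{ansatz}) occupies all of $\mathbb Z$. It has to be replaced by one that lives on $n\ge1$ and starts on finitely many shells. As in \cite{Kim}, the boundary is treated as a perturbation that recedes from the pulse. Kim verifies the stability of his pulse by computer. Here no stability is needed, because the finitely many unstable directions can be removed by adjusting the data. This is a familiar device for self-similar singularities; see for example \cite{EP}.

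Put $w_n=\sigma^{-1}e^{\sigma x}z_n(x)$ and $t=t_*-e^{-\sigma x}$, with $z_n=0$ for $n\le0$. Then (\ref{real}) becomes
$$
\partial_xz_n=-\sigma z_n+{\bf 1}_{n\ge1}B_n(z).
$$
This is considered in the space $c_0$ of real sequences on $\mathbb Z$ that vanish at infinity, with norm $|\cdot|_\infty$. Let $Z_n(x)=\Psi(x-n)$, and measure the deviation from the pulse at integer times by
$$
v^j_n=z_{n+j}(j)-\Psi(-n).
$$
In the frame shifted by $j$, and for $0\le x\le1$, the deviation obeys
$$
\partial_xv=-\sigma v+DB(Z)v+{\bf 1}_{n>-j}B(v)-{\bf 1}_{n\le-j}\big[B(Z)+DB(Z)v\big].
$$
By (\ref{decay}), $Z_n=O(e^{-\sigma j})$ for $n\le-j+2$. Evolving for unit time and shifting by one shell therefore gives
\be
v^{j+1}=Lv^j+G_j(v^j).
\label{map}
\ee
Here $|G_j(0)|_\infty\le Ce^{-2\sigma j}$, and on a ball of radius $R\le1$ small enough, $G_j$ has Lipschitz constant at most $C(e^{-\sigma j}+R)$.

The operator $DB(Z)$ is banded and its entries vanish at infinity, so it is compact. By Duhamel's formula, $L$ is $e^{-\sigma}$ times a shift, plus a compact operator. Outside the disc of radius $e^{-\sigma}$, its spectrum thus consists of isolated eigenvalues of finite multiplicity.

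Choose $q\in(e^{-\sigma},e^{-\sigma/2})$ so that the circle of radius $q$ misses the spectrum. Let $P_s$ and $P_u$ be the spectral projections for the inside and the outside of this circle. The range of $P_u$ is finite-dimensional, and finitely supported sequences are dense in $c_0$. Hence there is a space $V$ of finitely supported sequences that $P_u$ maps isomorphically onto its range.

For a large integer $J$, define $d$ by $d_n=-\Psi(-n)$ for $|n|\ge J$, and $d_n=0$ otherwise. Then $|d|_\infty\le Ce^{-\sigma J}$. A solution of (\ref{map}) for $j\ge J$, with $v^J=d+v_0$ and $v_0\in V$, is obtained from the Lyapunov--Perron equations
\begin{align*}
P_uv^j&=-\sum_{i\ge j}L^{j-i-1}P_uG_i(v^i),\\
P_sv^j&=L^{j-J}P_s(d+v_0)+\sum_{J\le i<j}L^{j-i-1}P_sG_i(v^i).
\end{align*}
Here $v_0$ is determined by requiring that $P_u(d+v_0)$ equal the first right-hand side at $j=J$.

Use the norm $\sup_{j\ge J}q^{J-j}|v^j|_\infty$. The right-hand sides depend linearly on $d$ and the $G_i$, with a bound independent of $J$. For large $J$, they therefore define a contraction of a ball of radius $O(e^{-\sigma J})$, which has a fixed point.

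If $J$ also exceeds the support of $V$, then $z(J)$ is supported on the shells $1,\dots,2J-1$. With $t_*=e^{-\sigma J}$, this is a finitely supported datum at $t=0$. Its solution satisfies
\be
\sup_n|z_n(x)-\Psi(x-n)|\le Cq^x,\qquad x\ge J .
\label{conv}
\ee
Since $\sup_n\Psi(x-n)$ lies between two positive constants, (\ref{conv}) gives blow-up at $t_*$ with the rate stated in Theorem 2.

Finally, for $x\ge n\ge J$, (\ref{decay}) and (\ref{conv}) give
$$
\partial_x\big[e^{\sigma x}(z_n-Z_n)\big]=O\big(\rho^nq^x+(\rho q^2)^x\big).
$$
Since $\rho q^2<1$, integrating from $n$ to $\infty$ yields
$$
w_n(t_*)=\rho^n\big(\ell/\sigma+O(q^n)\big).
$$
Together with (\ref{small}), this completes the proof of Theorem 2.

\section{Helical shell models}

The models of \cite{BK} have two variables $u_n^\pm$ in each shell. They couple triads whose helicities, in order of increasing wavenumber, are $\pm(1,s_1,s_2)$. For $s=\pm$ the inviscid equations are
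\be
\dot u_n^{s}=ik_n\Big(u_{n+1}^{ss_1}u_{n+2}^{ss_2}
-\frac\epsilon\lambda\,u_{n-1}^{ss_1}u_{n+1}^{ss_1s_2}
-\frac{1-\epsilon}{\lambda^2}\,u_{n-2}^{ss_2}u_{n-1}^{ss_1s_2}\Big)^* .
\label{hel}
\ee
Conservation of the helicity $\sum k_n(|u_n^+|^2-|u_n^-|^2)$ requires
$$
1-\epsilon s_1\lambda-(1-\epsilon)s_2\lambda^2=0 .
$$
On the invariant subspace $u^+=u^-$, the system (\ref{hel}) reduces to (\ref{goy}). With the numbering of \cite{BK}, and with $p=\lambda^{-2}$, one finds:
$$
\begin{array}{c|cccc}
\hbox{class}&1&2&3&4\\
\hbox{triad}&(+,+,+)&(+,+,-)&(+,-,-)&(+,-,+)\\ \hline
r&\dfrac1\lambda&-\dfrac{\lambda+1}{\lambda(\lambda-1)}&\dfrac{\lambda-1}{\lambda(\lambda+1)}&-\dfrac1\lambda
\end{array}
$$
Every entry is less than $1$ and tends to $0$ as $\lambda\to\infty$. Theorems 1 and 2 therefore give the following.

\head{Corollary}{\it Each of the four helical models blows up from Lipschitz data for every $\lambda>1$, and from finitely supported data for every sufficiently large $\lambda$. In class 1 the solution can be taken with $u^-\equiv0$.}

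\medskip
The last statement holds because the two chiralities decouple in class 1. In that solution energy and helicity are both positive, and no mode of opposite helicity is ever excited. Cancellation between the two signs is thus not needed for a pulse to reach infinite wavenumber. There is no conflict with the global regularity of the Navier--Stokes equations restricted to one helicity \cite{BT}, which relies on viscosity.

The blocking proposed in \cite{BK} survives in a quantitative form. At the singular time, $|u_n|$ is asymptotic to a multiple of $k_n^{-y}$, where $y=1-\log_\lambda\rho$. The inequalities $|r|\rho^3<1$ and $|p|\rho^3<1$ say that
$$
y>\tfrac13\qquad\hbox{and}\qquad y>\tfrac13(1+\alpha).
$$
The spectrum left by these pulses is thus strictly steeper than the constant-flux spectrum of either invariant. For class 1 this gives $y>2/3$. It may be compared with the value $y\simeq0.8$ reported in \cite{DMB} for the chaotic pulses of that class at $\lambda=2$.

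Three questions remain. First, the window $1<\lambda^2(\epsilon-1)<4$ in (\ref{dich}) is settled only for Lipschitz data. The method reaches its limit at $b=1$, where the lower bound in (\ref{h}) is lost. Second, the constant $\delta$ comes from a compactness argument and has not been computed, so smooth data in the helical models at $\lambda=2$ are not covered by Theorem 2. Third, the stability of the pulses has not been determined. The simulations of \cite{DMB} suggest that in classes 1 and 3 they may be unstable, with typical solutions following a chaotic pulse instead.

\begin{thebibliography}{99}
\bibitem{G} E. B. Gledzer, Sov. Phys. Dokl. {\bf 18}, 216 (1973).
\bibitem{YO} M. Yamada and K. Ohkitani, J. Phys. Soc. Jpn. {\bf 56}, 4210 (1987).
\bibitem{Sabra} V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E {\bf 58}, 1811 (1998).
\bibitem{BK} L. Biferale and R. M. Kerr, Phys. Rev. E {\bf 52}, 6113 (1995); arXiv:chao-dyn/9508007.
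\bibitem{W} F. Waleffe, Phys. Fluids A {\bf 4}, 350 (1992).
\bibitem{BBKT} R. Benzi, L. Biferale, R. M. Kerr and E. Trovatore, Phys. Rev. E {\bf 53}, 3541 (1996).
\bibitem{CLT} P. Constantin, B. Levant and E. S. Titi, Phys. Rev. E {\bf 75}, 016304 (2007). Section and equation numbers refer to arXiv:physics/0607060.
\bibitem{DG} T. Dombre and J.-L. Gilson, Physica D {\bf 111}, 265 (1998).
\bibitem{M} A. A. Mailybaev, Phys. Rev. E {\bf 87}, 053011 (2013).
\bibitem{CST} C. Campolina, E. Simonnet and S. Thalabard, arXiv:2501.07377.
\bibitem{DMB} M. De Pietro, A. A. Mailybaev and L. Biferale, Phys. Rev. Fluids {\bf 2}, 034606 (2017).
\bibitem{KP} N. H. Katz and N. Pavlovi\'c, Trans. Amer. Math. Soc. {\bf 357}, 695 (2005).
\bibitem{JL} I.-J. Jeong and D. Li, Commun. Math. Phys. {\bf 337}, 1027 (2015).
\bibitem{Kim} T. Kim, {\it Finite-time blowup in the inviscid GOY and Sabra models}, arXiv:2611.32870.
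\bibitem{LS} J. Leray and J. Schauder, Ann. Sci. \'Ecole Norm. Sup. {\bf 51}, 45 (1934).
\bibitem{D} K. Deimling, {\it Nonlinear Functional Analysis} (Springer, 1985).
\bibitem{EP} T. M. Elgindi and F. Pasqualotto, arXiv:2310.19780.
\bibitem{BT} L. Biferale and E. S. Titi, J. Stat. Phys. {\bf 151}, 1089 (2013).
\end{thebibliography}

\end{document}
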